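# "Coarse" Turning Points at Finite Diffusion Rates: Their True Location, and a Kinetic Monte Carlo Time-Stepper that Finds It

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend time-stepper based "coarse" bifurcation analysis, with proofs, from well-mixed Kinetic Monte Carlo models to surface reactions on a lattice with a large but finite hopping rate $D$. Near a turning point the coverages obey a closed equation that differs from the mean field one. The turning point is displaced by an explicit multiple of $(\ln D)/D$. The standard coarse time-stepper gets this multiple wrong for every fixed reporting horizon and healing time; for a single adsorbate it finds exactly two thirds of it. We construct a modified lifting that recovers the full leading-order displacement, and both branches of coarse steady states, from bursts of the same length.

**Introduction:** Consider a catalytic surface whose average coverages we wish to study using only a Kinetic Monte Carlo (KMC) simulator. Makeev, Maroudas and Kevrekidis [1], building on [2], showed that short, suitably initialized runs suffice to compute coarse steady states and their bifurcations. Their examples assumed infinitely fast diffusion, so that the mean field (MF) equations were exact for large systems. They expected the method to remain correct whenever some equation for the coverages still closes, even if the MF equation is inaccurate. They called this "regime B".

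The method has since been applied numerically to lattice gases [3,4], and its treatment of noise has been refined [5,6]. Its fixed points are known to depend on the reporting horizon in some stochastic problems [7]. The available convergence theorems for the lifting error [8,9] assume a finite-dimensional slow manifold with a spectral gap; the strongest is that of Sieber, Marschler and Starke [9]. A large lattice offers no such gap, since long-wave fluctuations relax about as slowly as the coverages themselves.

On the probabilistic side, the MF limit under fast hopping is classical [10,11]. For the two-dimensional contact process, the extinction threshold is known to shift by an amount of order $(\ln D)/D$, with bounds on the constant [12,13]. Critical fluctuations have been characterized in one dimension [14], and limits of metastability in two dimensions have been studied numerically [15]. The closest precedent for the mechanism found here is the logarithmic renormalization of two-dimensional stochastic PDEs [16,17] and of the Ising–Kac critical temperature [18].

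We know of no previous theorem that locates a turning point of such a lattice simulator beyond MF, or that shows a coarse time-stepper finds it. This paper provides both.

**The models:** Each site is vacant or holds one of $m$ species. There are finitely many elementary steps. Step $j$ replaces one pattern by another on a set of sites of diameter at most $L$ (its support), at a rate depending smoothly on a parameter $\beta$. It changes the numbers of adsorbates by a vector $s_j$. Dissociative adsorption, bimolecular steps and neighbor-dependent reaction rates are all allowed.

Let $\nu_\theta$ be the random adlayer, with independent sites and mean coverages $\theta\in\mathbb R^m$. Let $R_j$ be the mean rate of step $j$ per site under $\nu_\theta$. The MF vector field and noise matrix are

$$f(\theta,\beta)=\sum_jR_js_j,\qquad \Gamma=\sum_jR_js_js_j^T.\tag{1}$$

We consider a generic MF turning point $(\theta_c,\beta_c)$ at which all species and vacancies are present. There $f=0$, and $J=\partial_\theta f$ has a simple zero eigenvalue, with the other eigenvalues in the open left half plane. The right and left null vectors $e,l$ satisfy $l\cdot e=1$. Writing $H[M]=\frac12\sum_{i,k}M_{ik}\,\partial_i\partial_kf$, we assume

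$$a=l\cdot H[ee^T]\ne0,\qquad b=l\cdot\partial_\beta f\neq0 .$$

With everything evaluated at the turning point, and $\chi=\mathrm{diag}(\theta_c)-\theta_c\theta_c^T$, set

$$B=\Gamma+J\chi+\chi J^T,\qquad G=l^T\Gamma l,\qquad \kappa_0=\frac{l\cdot H[B]}{8\pi},\qquad\kappa_1=\frac{aG}{8\pi}.\tag{2}$$

Note that $\kappa_1\ne0$, because $G=0$ would force $l\cdot f(\cdot,\beta_c)\equiv0$ and hence $a=0$. For one species, $\kappa_0=\kappa_1$.

**Kinetic MC simulations.** The steps occur at every position of a periodic square lattice with $N$ sites. In addition, every pair of neighboring sites exchanges contents at rate $D$. For one species this is ordinary hopping into vacancies. We write $\theta(t)$ for the coverages of a realization and let $D\to\infty$, with

$$\Lambda=\ln D,\qquad \sigma=(\Lambda/D)^{1/2},\qquad \beta=\beta_c+\mu\sigma^2,\qquad\mu\text{ bounded}.$$

**The time-stepper and its uses.** The standard coarse time-stepper lifts $\theta$ to $\nu_\theta$, evolves for a time $\tau$, averages and restricts:

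$$F_\tau(\theta)=E_{\nu_\theta}\,\theta(\tau).$$

Preliminary equilibration by hopping changes nothing, since it preserves $\nu_\theta$. Coarse steady states solve $F_\tau(\theta)=\theta$. The implicit version [9] solves $F_{t_s+\tau}(\theta)=F_{t_s}(\theta)$, where $t_s$ is a healing time.

We allow any horizons that are bounded below and satisfy $\ln(1+\tau)/\Lambda\to\omega\in[0,\tfrac12)$. A fixed horizon has $\omega=0$. The **corrected time-stepper** is constructed as follows:

(a) Estimate $e$, $l$ and $G$ at the MF turning point. This needs only the simulator. As $\tau\to0$, $(F_\tau(\theta)-\theta)/\tau\to f$ and $(N/\tau)\,\mathrm{Cov}(\theta(\tau)-\theta(0))\to\Gamma$, even with hopping switched off.

(b) Choose an offset $d=\rho e+o(\sigma)$, where $\rho^2=(\tfrac12-\omega)\,G\sigma^2/(8\pi)$.

(c) Lift half of the copies to $\nu_{\theta+d}$ and the other half to $\nu_{\theta-d}$.

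(d) Evolve, average and restrict as before, obtaining

$$\tilde F_\tau(\theta)=\tfrac12\left[F_\tau(\theta+d)+F_\tau(\theta-d)\right].\tag{3}$$

The mean of the lifted ensemble is still $\theta$. The offset stands in for the long-wave variance that a short burst has no time to build up.

**Results:** We first determine what the lattice itself does. Define

$$\mu_\omega=-(\kappa_0+\omega\kappa_1)/b .$$

**Theorem 1.** *Let $D^{3/2}\le N\le D^{3/2}\Lambda^K$ for some fixed $K$. Let $y(s)$, $0\le s\le s_*$, solve*

$$dy/ds=ay^2+b(\mu-\mu_{1/2}).\tag{4}$$

*Start the simulator from $\nu_{\theta_c+\sigma y(0)e}$. Then, in probability,*

$$\sigma^{-1}\sup_{t\le s_*/\sigma}\big|\theta(t)-\theta_c-\sigma y(\sigma t)e\big|\to0 .$$

If $ab(\mu-\mu_{1/2})<0$, there are thus two coarse steady states, each persisting for any multiple of the time $1/\sigma$. For the opposite sign, every solution of (4) blows up, and the coverage leaves any window of width $O(\sigma)$ in time $O(1/\sigma)$. In this sense the true turning point is

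$$\beta_c+\big(\mu_{1/2}+o(1)\big)\frac{\ln D}{D}.\tag{5}$$

We say that a time-stepper *places the turning point at* $\bar\mu$ if the following holds in every sufficiently wide window $|\theta-\theta_c|\le C\sigma$ as $D\to\infty$:

- For $ab(\mu-\bar\mu)>0$ it has no steady state.
- For $ab(\mu-\bar\mu)<0$ it has steady states $\theta_c\pm\sigma\sqrt{-b(\mu-\bar\mu)/a}\;e+o(\sigma)$ of both signs, and all its steady states have this form.

**Theorem 2.** *Let $D(1+\tau)\le N\le D^K$. Then $F_\tau$ places the turning point at $\mu_\omega\neq\mu_{1/2}$. The implicit version, with fixed $t_s$ and $\tau$, places it at $\mu_0$.*

**Theorem 3.** *Under the same assumptions, $\tilde F_\tau$ places the turning point at the true value $\mu_{1/2}$. For one species, so does the standard time-stepper with fixed $\tau$, run at hopping rate $2D/3$.*

As an illustration take Model 1 of [1], for which $f=\alpha(1-\theta)-\gamma\theta-k_r(1-\theta)^2\theta$ and $\beta=k_r$. On the lattice, an adsorbate reacts when two prescribed neighbors are vacant. Here $a=k_r(2-3\theta_c)$, $b=-\theta_c(1-\theta_c)^2$ and $G=2\alpha(1-\theta_c)$, so

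$$\mu_{1/2}=\frac32\,\mu_0=\frac{3\alpha k_r(2-3\theta_c)}{8\pi\theta_c(1-\theta_c)} .$$

For $\alpha=1$ and $\gamma=0.01$ the MF turning points solve $2.02\,\theta^2-3\theta+1=0$. The formula gives these coefficients of $(\ln D)/D$:

| MF turning point | Standard time-stepper | Lattice, and corrected time-stepper |
|---|---|---|
| $k_r\approx3.96$ | $0.61$ | $0.92$ |
| $k_r\approx26.0$ | $-99$ | $-149$ |

**Derivation of the results.** We split the adlayer into linear noise and a smooth remainder, following Da Prato and Debussche [16]. We control a single burst by a hierarchy of correlation functions, in the manner of [10,19]. We then average over many bursts.

**(a) Conventions.** The final time $T\geq1$ satisfies $\sigma T=O(1)$ and $DT=O(N)$. The initial law is $\nu_{\theta_c+z}$ with $z=O(\sigma)$. We write $\|\cdot\|_p$ for $L^p$ norms of random variables, with arbitrary $p\ge4$, and $|\cdot|_q$ for $\ell^q$ norms over sites. Constants in $\lesssim$ and $O(\cdot)$ may depend on $p$ and on fixed data, but not on $D$, $N$, sites or times. Put $v^{\otimes2}=vv^T$ and

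$$\epsilon=D^{-1/2},\qquad D_u=1+Du,\qquad A_u=D_u^{-1/2}+\sigma .$$

For $u\le1$ we have $A_u^2\lesssim\ln(1+D_u)/D_u$, and consequently

$$\int_0^u\big(D_{u-s}^{-1}A_s+D_{u-s}^{-1/3}A_s^2\big)\,ds\lesssim\epsilon^2 .\tag{6}$$

Let $P_u=e^{uD\Delta}$ be the lattice heat semigroup, with kernel $p_u$. Standard random walk estimates [20] give, for $Du\lesssim N$ and bounded $x$,

$$|p_u|_\infty\lesssim D_u^{-1},\quad|\nabla p_u|_1\lesssim D_u^{-1/2},\quad|\partial_up_u|_1\lesssim \frac D{D_u},\quad\int_0^up_{2s}(x)\,ds=\frac{\ln D_u}{8\pi D}+O(\epsilon^2).\tag{7}$$

Set $Q_u=e^{uJ}P_u$. Since $e^{uJ}\to el^T$ exponentially, the kernel of $Q'_u=\partial_uQ_u$ has $\ell^1$ norm $O(D/D_u)$ and $\ell^\infty$ norm $O(D/D_u^2)$.

We use two forms of Burkholder's inequality [21]. A martingale starting at zero, with predictable bracket $\langle M\rangle$ and jumps bounded by $c$, satisfies $\|M\|_p\lesssim\|\langle M\rangle^{1/2}\|_p+c$. Martingale differences satisfy $\|\sum d_k\|_p^2\lesssim\sum\|d_k\|_p^2$. In particular, let $\psi_t$ be adapted, with $E[\psi_t|\mathcal F_{t-u}]=0$. Separating even and odd time blocks of length $u$ gives

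$$\Big\|\int\psi\Big\|_p^2\lesssim\sum_{\rm blocks}\Big\|\int_{\rm block}\psi\Big\|_p^2 .\tag{8}$$

Denote the reaction generator by $\mathcal R$, the full generator by $\mathcal L$, the full semigroup by $\mathbf P_u$, and the semigroup of hopping alone by $\mathbf S_u$. A subscript $t$ on a function of the configuration means evaluation at time $t$.

Let $\xi(x)$ be the vector of species indicators at $x$, minus $\theta_c$. A *monomial* of degree $n$ is a product $\xi(\mathbf x)=\prod_{k\le n}\xi^{i_k}(x_k)$ over distinct sites; it is bounded by 1. Every local function is a combination of monomials. Its $\nu_\theta$-mean is obtained by substituting $\theta-\theta_c$ for each $\xi(x)$.

Comparison with the Taylor expansion of $f$ shows that $r(x)=\mathcal R\xi(x)-J\xi(x)$ has the form

$$r(x)=\mu\sigma^2\partial_\beta f+O(\sigma^4)+O(\sigma^2)(\text{degree }1)+(\text{gradients})+(\text{degree }2)+(\text{degree}\ge3).\tag{9}$$

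The gradients are differences $\xi(x')-\xi(x)$. All coefficients are bounded, and all sites lie within $L$ of $x$. The degree 2 part becomes $H[M]+O(\sigma^2|M|)$ if every $\xi(x')\xi(x'')^T$ is replaced by the same symmetric matrix $M$.

**(b) An a priori bound.** Let $h\le1$ be the model-dependent constant of Lemma 2 below. Choose $u_0=2^{-k}h$ within a factor 2 of $\epsilon/\Lambda$, and put $g=\mathbf P_{u_0}r$. We have $d\xi=[(D\Delta+J)\xi+r]\,dt+dM$ with $M$ a martingale. Hence $\xi=X+Y+w$, where

$$X_t=Q_t(\xi_0-z)+\int_0^tQ_{t-s}\,dM_s,\qquad Y_t=\int_0^tQ_{t-s}(r_s-g_s)\,ds,$$

$$w_t=e^{tJ}z+\int_0^tQ_{t-s}\,g_s\,ds .$$

Consider $P_uX_t(x)$. Hops contribute $O(\int D|\nabla p_{u+s}|_2^2\,ds)=O(|p_u|_2^2)$ to its bracket, and reactions contribute $O(\int|p_{u+s}|_2^2\,ds)$. Its jumps are $O(D_u^{-1})$, and the initial sites are independent. Therefore

$$\|P_uX_t(x)\|_p^2\lesssim D_u^{-1}+\int_0^tD_{u+s}^{-1}\,ds\lesssim A_u^2.\tag{10}$$

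For $Y$, let $C=\int_0^{u_0}\mathbf P_ur\,du$, so that $|C|\lesssim u_0$ and $\mathcal LC=g-r$. With $M^C$ the martingale part of $C$,

$$Y_t=Q_tC_0-C_t-\int_0^tQ'_{t-s}C_s\,ds+\int_0^tQ_{t-s}\,dM^C_s .$$

The first three terms are $O(u_0\Lambda)=O(\epsilon)$.

For the last term, run two configurations that differ at one site with the same clocks. Their discrepancies lie in a set that is transported by hops, and that absorbs the support of any reaction clock ringing on it. This set does not depend on the configurations, and its expected size is bounded for $u\le1$. A change at $x'$ therefore alters $\sum_x\phi(x)C(x)$ by at most $u_0(k*|\phi|)(x')$, for a fixed kernel $k$ of bounded mass.

Each site takes part in transitions at rate $O(D)$. The last term thus has bracket $O(Du_0^2\int_0^t|p_s|_2^2\,ds)=O(u_0^2\Lambda)$ and jumps $O(u_0)$. We conclude that

$$\|Y_t(x)\|_p\lesssim\epsilon.\tag{11}$$

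Fix a large constant $K_0$. Let $t_*$ be the first multiple of $u_0$ at which $|w|_\infty\ge K_0\sigma$, and let $I_t=1\{t\le t_*\}$. Since $g$ is bounded, $I_t|w_t|_\infty\lesssim\sigma$. Thus

$$\|I_tP_u\xi_t(x)\|_p\lesssim A_u,\qquad\|I_t\nabla P_u\xi_t(x)\|_p\lesssim D_u^{-1/2}A_u\qquad(u\le1),\tag{12}$$

where the second bound uses $P_u=P_{u/2}P_{u/2}$.

In (c) and (d), $\|Z\|$ abbreviates $\|I_tZ_t\|_p$ at a fixed $t\le T$, and $O(\cdot)$ refers to this norm.

**(c) Hopping alone.** Put $\Pi_u(\mathbf x)=\prod_kP_u\xi^{i_k}(x_k)$.

**Lemma 1.** *Let $u\le1$. In degree 2, $\|\mathbf S_u\xi(\mathbf x)-\Pi_u(\mathbf x)\|\lesssim D_u^{-1}$. In degree $n\ge3$, $\|\mathbf S_u\xi(\mathbf x)\|\lesssim n^4D_u^{-8/7}$.*

*Proof.* We have $\mathbf S_u\xi(\mathbf x)=\hat E\,\xi(\mathbf x(u))$, where $\mathbf x(u)$ are $n$ labeled markers carried by the exchanges. Each marker performs a simple random walk.

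By Liggett's inequality [22, Proposition VIII.1.7], the probability that given distinct sites all carry markers is at most the product of the one-site probabilities. These are $O(n/D_u)$ and sum to $n$. Call two markers *close* if they are within distance $\varrho\ge1$. At time $u$, then,

$$\hat P(\text{a close pair})\lesssim n^2\varrho^2/D_u,\qquad\hat P(\text{at least two close pairs})\lesssim n^4\varrho^4/D_u^2.\tag{13}$$

On product functions, the marker generator differs from that of independent walks only through adjacent pairs. Direct computation gives

$$\frac d{ds}\hat E\,\Pi_s(\mathbf x(u-s))=D\,\hat E\sum_{j<k:\ x_j\sim x_k}\nabla P_s\xi^{i_j}\,\nabla P_s\xi^{i_k}\prod_{q\ne j,k}P_s\xi^{i_q}(x_q).$$

Here positions are taken at time $u-s$, and both gradients along the bond $x_jx_k$. By (12), (13) and Hölder's inequality, the right side has norm

$$\lesssim n^2D\,D_{u-s}^{-1}D_s^{-1}A_s^{\min(n,3)}.$$

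Integration over $[0,u]$ proves the case $n=2$.

For $n\ge3$ we may assume that $D_u$ is large. Define $s_0$ by $Ds_0=D_u^{1/3}$. The integral over $[s_0,u]$ is $O(n^2D_u^{-4/3})$, and $\|\Pi_u\|\lesssim A_u^3$. It remains to bound $\hat E(\mathbf S_{s_0}\xi-\Pi_{s_0})(\mathbf x(u-s_0))$.

Take $\varrho=D_u^{1/6}\ln D_u$. A marker travels farther than $\varrho/3$ in time $s_0$ with probability $O(D_u^{-2})$, and disjoint regions use independent clocks. Up to $O(nD_u^{-2})$, there are therefore three cases:

- With no close pair, the difference vanishes.
- With exactly one close pair, it is the degree 2 difference times the remaining factors $P_{s_0}\xi$. It is then $O(D_{s_0}^{-1}A_{s_0})$.
- Otherwise it is at most 2.

By (13), the total is $\lesssim n^2D_u^{-7/6}\ln^3D_u+n^4D_u^{-4/3}\ln^4D_u$. ∎

**(d) One burst.** Write $v_u(\mathbf x)=\mathbf P_u\xi(\mathbf x)$ and $\zeta_u=v_u-\mathbf S_u\xi$. For pairs write $V_u(x,x')=\mathbf P_u[\xi(x)\xi(x')^T]$, and let $\mathcal JV=JV+VJ^T$.

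**Lemma 2.** *There is $h\in(0,1]$, depending only on the model, such that the following hold for $u\le h$.*

*(i) In each fixed degree $n$: $\|v_u\|\lesssim A_u$ if $n\ge1$; $\|v_u\|\lesssim A_u^2$ if $n\ge2$; and $\|\zeta_u\|\lesssim\epsilon^2$ if $n\ge3$.*

*(ii) For $0<|x-x'|\le2L$,*

$$V_u(x,x')=e^{u\mathcal J}\mathbf S_u[\xi(x)\xi(x')^T]+B\,\frac{\ln D_u}{8\pi D}+O(\epsilon^2).$$

*(iii) $\|\mathbf P_ur\|\lesssim A_u^2$, and*

$$\mathbf P_hr(x)=\sigma^2\Big(\mu\partial_\beta f+\frac{H[B]}{8\pi}\Big)+H\big[(Q_h\xi(x))^{\otimes2}\big]+O(\epsilon\sigma).\tag{14}$$

*Proof of (i).* Duhamel's formula reads

$$\zeta_u(\mathbf x)=\int_0^u\hat E\,\mathbf P_s\mathcal R\xi(\mathbf x(u-s))\,ds .$$

Only $O(n)$ reaction supports meet $\mathbf x$, and each affects boundedly many factors. So $\mathcal R\xi(\mathbf x)$ is a combination of monomials whose coefficients have total size at most $c_1n$ and whose degrees are at most $n+c_2$. Here $c_1,c_2$ depend only on the model. The terms are of four kinds:

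1. Terms of degree at least $n$.
2. Terms of degree $n-1$ arising from a marker with no other within $L$. Their coefficient is a component of $f(\theta_c,\beta)=O(\sigma^2)$.
3. Terms of degree $n-1$ or $n-2$ that require two markers within $L$. By (13), this has probability $O(n^2/D_{u-s})$.
4. Terms that require three markers within $L$. This has probability $O(n^4/D_{u-s}^2)$.

For $j=1,2,3$, let $Z_j$ be the supremum of $e^{-n(j+u/h)}\|\zeta_u(\mathbf x)\|$ over $u\le h$ and monomials of degree $n\ge j$. It is finite.

In terms of kind 1, split $v_s=\mathbf S_s\xi+\zeta_s$. The $\zeta$ part contributes at most

$$c_1nZ_j\int_0^ue^{(n+c_2)(j+s/h)}\,ds\le c_1e^{4c_2}h\;e^{n(j+u/h)}Z_j .$$

Fix $h$ so that $c_1e^{4c_2}h\le\frac12$. This part can then be absorbed. By Lemma 1 and (12), the $\mathbf S$ part is $O(n^5\sigma)$, $O(n^5\sigma^2)$ and $O(n^5\epsilon^2)$ for $j=1,2,3$ respectively.

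For $j=1,2$, bound the monomials of kinds 2–4 by 1. They contribute $O(n^5\sigma^2)$. Thus $Z_1\lesssim\sigma$ and $Z_2\lesssim\sigma^2$. In particular, $\|v_s\|\lesssim e^{2n}A_s$ in every degree $n\geq1$.

For $j=3$, the terms of kinds 2 and 3 have degree between 1 and $n$. The last bound and (6) show that they contribute $O(n^3e^{2n}\epsilon^2)$. Kind 4 contributes $O(n^5\epsilon^2)$. Hence $Z_3\lesssim\epsilon^2$.

*Proof of (ii).* Let $B(x)$ be the $\nu_{\theta_c}$-mean of $\mathcal R[\xi(0)\xi(x)^T]$ at $\beta_c$. It vanishes for $|x|>L$. It also vanishes at $x=0$, because $\xi(0)^{\otimes2}$ is affine in $\xi(0)$ and $f=0$. Applying $\mathcal R$ to $(\sum_x\xi(x))^{\otimes2}$ gives

$$\sum_xB(x)=\Gamma+J\chi+\chi J^T=B .$$

Define $\mathcal E_s$ by $\mathbf P_s\mathcal R[\xi(x)\xi(x')^T]=\mathcal JV_s(x,x')+B(x'-x)+\mathcal E_s(x,x')$. Then

$$V_u=e^{u\mathcal J}\mathbf S_u[\xi(x)\xi(x')^T]+\int_0^ue^{(u-s)\mathcal J}\,\hat E\big[B(x_2-x_1)+\mathcal E_s(x_1,x_2)\big]\,ds,$$

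where $(x_1,x_2)$ are the marker positions at time $u-s$.

We show first that $\mathcal E$ contributes $O(\epsilon^2)$. For markers within $3L$ we have $\|\mathcal E_s\|\lesssim A_s$, and (13) and (6) apply. For more distant markers, (9) and (i) show that $\mathcal E_s$ consists of two parts. One is $O(\sigma^2A_s+D_s^{-8/7}+\epsilon^2)$, whose integral is $O(\epsilon^2)$. The other is a fixed combination of discrete gradients of $V_s$.

We sum these gradients by parts against the law $k_t$ of the marker pair, with $t=u-s$. The pair generator is symmetric, and $k_t\lesssim D_t^{-2}$ by Liggett's inequality. The spectral theorem therefore gives

$$|\nabla k_t|_2^2\lesssim D_t^{-1}|k_{t/2}|_2^2\lesssim D_t^{-3}.$$

All but $O(D_t^{-2})$ of the mass lies on $O(D_t^2\ln^4(1+D_t))$ pairs of sites. By Cauchy–Schwarz, $|\nabla k_t|_1\lesssim D_t^{-1/3}$. The boundary terms, at distances near $3L$, carry mass $O(D_t^{-1})$. The gradients thus contribute $O(\int_0^uD_{u-s}^{-1/3}A_s^2\,ds)=O(\epsilon^2)$.

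In the $B$ term, replacing $e^{t\mathcal J}$ by the identity costs $O(\int_0^1tD_t^{-1}dt)=O(\epsilon^2)$. Let $q_t$ be the law of $x_2-x_1$, started at $x_0=x'-x$. It remains to prove that, for each fixed $\bar x\ne0$,

$$\int_0^uq_t(\bar x)\,dt=\frac{\ln D_u}{8\pi D}+O(\epsilon^2).\tag{15}$$

The difference walk avoids 0. Its generator at a site $\bar x$ is

$$2D\Delta\phi(\bar x)+D\,1_{|\bar x|=1}\big[\phi(\bar x)+\phi(-\bar x)-2\phi(0)\big].$$

Let $\bar q_s$ be the average of $q_s$ over the four neighbors of 0. Apply Dynkin's formula to $\phi=p_{2(t-s)}$ and use $q_t(0)=0$. This gives $p_{2t}(x_0)=-\int_0^t\bar q_s\,\partial_t[p_{2(t-s)}(0)]\,ds$. Integrating in $t$,

$$\int_0^up_{2t}(x_0)\,dt=\int_0^u\bar q_s\,\big[1-p_{2(u-s)}(0)\big]\,ds=\int_0^u\bar q_s\,ds+O(\epsilon^2).$$

By (7), this is (15) for $\bar q$.

By symmetry, the left side of (15) is the expected time spent at $x_0$ starting from $\bar x$. For two fixed starting points, these times differ by at most the expected time spent at $x_0$ while traveling from one to the other. That time is $O(1/D)$, because each visit to $x_0$ is followed by a direct passage to the target with probability bounded below. This proves (15).

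*Proof of (iii).* In degree 1, $v_u=Q_u\xi+\int_0^uQ_{u-s}\mathbf P_sr\,ds$, and $\|\mathbf P_sr\|\lesssim A_s$ by (i). By (7) and (12), $\|\nabla v_u\|\lesssim D_u^{-1/2}A_u$. Together with (i) and (9), this gives the first claim.

At $u=h$ the gradients are $O(\epsilon\sigma)$, and the terms of degree at least 3 are $O(\epsilon^2)$. By (ii), Lemma 1 and (12), every pair in (9) evolves to $(Q_h\xi(x))^{\otimes2}+B\sigma^2/(8\pi)+O(\epsilon\sigma)$. This gives (14). ∎

**(e) Averaging in time.** For a process $\psi$, define

$$[\psi]=\sup_{0\le t<t'\le T}\frac{\big|\int_t^{t'}\psi_s\,ds\big|}{\sigma\,(\sigma(t'-t))^{1/4}} .$$

Clearly $[I\psi]\le[\psi]$. Kolmogorov's continuity criterion, in the time variable $\sigma t$, gives the implication

$$\Big\|\int_t^{t'}\psi\Big\|_p\lesssim\delta\,\sigma^{3/2}(t'-t)^{1/2}\ \text{ for all }t,t',p\quad\Longrightarrow\quad\|[\psi]\|_p\lesssim\delta.\tag{16}$$

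In particular, $\|\psi_s\|_p\lesssim\delta\sigma^2$ suffices.

Suppose $\|[\psi(x)]\|_p\lesssim\delta$ at every site. With $\Psi_s=\int_s^t\psi$, integration by parts gives

$$\int_{t_0}^tQ_{t-s}\psi_s\,ds=Q_{t-t_0}\Psi_{t_0}-\int_{t_0}^tQ'_{t-s}\Psi_s\,ds .$$

The kernels of $Q_u$ and $uQ'_u$ are $O(1)$ in $\ell^1$ and $O((Du)^{-1/p})$ in $\ell^{p/(p-1)}$. For $p>4$, Minkowski's and Hölder's inequalities respectively yield

$$\Big\|\int_{t_0}^tQ_{t-s}\psi_s(x)\,ds\Big\|_p\lesssim\delta\sigma\,(\sigma(t-t_0))^{1/4},\tag{17}$$

$$\Big\|\sup_{t\le T}\Big|\int_0^tQ_{t-s}\psi_s\,ds\Big|_\infty\Big\|_p\lesssim\delta\sigma\,(\sigma T)^{1/4}\Big(\frac N{DT}\Big)^{1/p}.\tag{18}$$

**Lemma 3.** *At every site, $\|[I(g-\mathbf P_hr)]\|_p\lesssim\Lambda^{-1/4}$ and $\|[Ig]\|_p\lesssim1$.*

*Proof.* For $u=u_0,2u_0,\dots,h/2$, put

$$C^u=\int_u^{2u}\mathbf P_sr\,ds,\qquad\psi^u=I\,\mathcal LC^u=I(\mathbf P_{2u}r-\mathbf P_ur).$$

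Lemma 2 gives $\|\psi^u_t\|_p\lesssim A_u^2$ and $\|I_tC^u_t\|_p\lesssim uA_u^2$.

The sequence $C^u_{ku\wedge t_*}-\int_0^{ku}\psi^u$ is a martingale in $k$. The time $t_*$ is a multiple of $u_0$, and a maximum over $n$ variables costs at most a factor $n^{1/4}$ in $L^p$. The increments of the martingale therefore have norm $\lesssim(u/u_0)^{1/4}uA_u^2$. For the same reason, the change of the stopped $C^u$ across $n$ blocks has norm $\lesssim(nu/u_0)^{1/4}uA_u^2$.

Use Burkholder's inequality on the complete blocks in $[t,t']$, and the bound on $\psi^u$ on the incomplete ones. This gives

$$\Big\|\int_t^{t'}\psi^u\Big\|_p\lesssim(t'-t)^{1/2}\,(u/u_0)^{1/4}u^{1/2}A_u^2 .$$

Summed over $u$, the coefficient of $(t'-t)^{1/2}$ is

$$\lesssim D^{-1}u_0^{-1/2}+\sigma^2u_0^{-1/4}\lesssim\sigma^{3/2}\Lambda^{-1/4}.$$

Now apply (16). The second claim follows because $\|I\,\mathbf P_hr\|_p\lesssim\sigma^2$. ∎

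**(f) The long waves.** For $v\le s$, let $U_{s,v}=\int_{s-v}^sQ_{h+s-t}\,dM_t(x)$. Let $\langle U_{s,v}\rangle$ be the matrix bracket of this integral, with the kernel held fixed. As in (10), $\|U_{s,v}\|_p\lesssim\sigma$.

**Lemma 4.** $\ \Big\|I_s\Big(\langle U_{s,v}\rangle-G\,ee^T\,\dfrac{\ln(1+v)}{8\pi D}\Big)\Big\|_p\lesssim\epsilon^2.$

*Proof.* Hops contribute $O(|p_h|_2^2)=O(\epsilon^2)$. Write $u=h+s-t$. Treating $p_u$ as constant on each reaction support costs $O(\int_h^\infty D_u^{-3/2}du)=O(\epsilon^3)$. What remains is

$$\int_{s-v}^s\sum_{x'}p_u(x-x')^2\;e^{uJ}\,\Gamma_t(x')\,e^{uJ^T}dt .$$

Here $\Gamma_t(x')$ is the sum of $s_js_j^T$ over the steps based at $x'$, weighted by their current rates. It is a bounded local function with constant term $\Gamma+O(\sigma^2)$.

Times $t<h$ contribute $O(\epsilon^2)$. At other times, replace $\Gamma_t(x')$ by $E[\Gamma_t(x')|\mathcal F_{t-h}]$. By (8), the error has squared norm $\lesssim\sum_{k\ge1}(Dk)^{-2}\lesssim\epsilon^4$.

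Since $I_s\le I_{t-h}$, Lemma 2(i) lets us replace the conditional mean by $\Gamma$, at a total cost $O(\sigma^3)$. Finally, $|p_u|_2^2=p_{2u}(0)$, and $e^{uJ}\Gamma e^{uJ^T}\to G\,ee^T$ exponentially. The claim follows from (7). ∎

**(g) Proof of Theorem 1.** Take $T=s_*/\sigma$, $T_1=1/(\sigma\Lambda)$ and $\bar w_t=\sigma y(\sigma t)e$. For $s\ge T_1$, set

$$U_s=U_{s,T_1},\qquad W_s=I_{s-T_1}Q_{h+T_1}w_{s-T_1}.$$

For $s<T_1$, set $W_s=\bar w_s$. When $s\ge T_1$ and $I_s=1$,

$$Q_h\xi_s-U_s-W_s=Q_{h+T_1}X_{s-T_1}+Q_hY_s+Q_h\int_{s-T_1}^sQ_{s-t}I_tg_t\,dt .$$

By (10), (11), and (17) with Lemma 3, the three terms are $O(\epsilon\sqrt{\ln\Lambda})$, $O(\epsilon)$ and $O(\sigma\Lambda^{-1/4})$ in $L^p$. Hence

$$I_s(Q_h\xi_s)^{\otimes2}=I_s(U_s+W_s)^{\otimes2}+O(\sigma^2\Lambda^{-1/4}).$$

The processes $U_sW_s^T$ and $U_s^{\otimes2}-\langle U_s\rangle$ are $O(\sigma^2)$ in $L^p$, and have zero mean given $\mathcal F_{s-T_1}$. By (8) and (16), their seminorms $[\,\cdot\,]$ are $O((\sigma T_1)^{1/2})=O(\Lambda^{-1/2})$. The initial interval $s<T_1$, on which all integrands are $O(\sigma^2)$, contributes the same order.

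Since $\ln(1+T_1)=\frac12\Lambda+O(\ln\Lambda)$, Lemmas 3 and 4 and Eq. (14) combine to give

$$I_sg_s=I_s\big(\sigma^2c+H[W_s^{\otimes2}]\big)+\psi_s,\qquad\|[\psi(x)]\|_p\lesssim\Lambda^{-1/4},\tag{19}$$

where

$$c=\mu\partial_\beta f+\frac1{8\pi}H\big[B+\tfrac12G\,ee^T\big].$$

Here $N/(DT)\lesssim\Lambda^{K+1/2}$. Taking $p$ large in (18) shows that $\int_0^tQ_{t-s}\psi_s\,ds=o(\sigma)$ in probability, uniformly in sites and times.

Next, $l\cdot c=b(\mu-\mu_{1/2})$ and $\int_0^\infty|e^{uJ}-el^T|\,du<\infty$. Equation (4) therefore implies

$$\bar w_t=e^{tJ}z+\int_0^tQ_{t-s}\big(\sigma^2c+H[\bar w_s^{\otimes2}]\big)\,ds+O(\sigma^2).$$

Let $\Theta(t)=\sup_{s\le t\wedge t_*}|w_s-\bar w_s|_\infty$. Since $Q_u$ fixes the constant field $e$, we have $|W_s-\bar w_s|_\infty\lesssim\Theta(s)+\sigma/\Lambda$ for $s\le t_*$. Subtracting the equations for $w$ and $\bar w$,

$$\Theta(t)\lesssim o(\sigma)+\sigma\int_0^t\Theta(s)\,ds .$$

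Gronwall's lemma gives $\Theta(T)=o(\sigma)$ in probability. If $K_0>1+|e|\max|y|$, it follows that $t_*>T$ with probability tending to one.

Finally, $\theta(t)-\theta_c$ is the lattice average of $X+Y+w$. Hops conserve coverage, so the average of $M$ has bracket $O(T/N)$. By (b), the average of $M^C$ has bracket $O(Du_0^2T/N)$. Integrate by parts against $e^{(t-s)J}$ and use Doob's inequality. The averages of $X$ and $Y$ are then $O(\sqrt{T/N}+u_0)=o(\sigma)$, uniformly on $[0,T]$. ∎

**(h) Proof of Theorems 2 and 3.** Take $T=1+\tau$, adding $t_s$ in the implicit case. Then $\sigma T\le D^{-\delta}$ for some $\delta>0$. Lemma 3 and (18) give, for all large $p$,

$$\Big\|\sup_{t\le T\wedge t_*}|w_t-e^{tJ}z|_\infty\Big\|_p\lesssim\sigma D^{-\delta/5}.$$

For large $K_0$, the probability of $t_*\le T$ is thus smaller than any power of $1/D$. The indicators may be dropped from expectations.

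For $t\ge h$, it follows that $Q_h\xi_{t-h}=e^{tJ}z+U_{t-h,t-h}+O(\epsilon)$ in $L^2$. Also $Er_t=E(\mathbf P_hr)_{t-h}$, $EU=0$ and $EU^{\otimes2}=E\langle U\rangle$. Equation (14) and Lemma 4 now give

$$Er_t=\mu\sigma^2\partial_\beta f+H\Big[(e^{tJ}z)^{\otimes2}+\frac{B\ln D_{t\wedge1}+G\,ee^T\ln(1+t)}{8\pi D}\Big]+O(\epsilon\sigma).\tag{20}$$

For $t\le h$, the same formula follows by averaging Lemma 2(i) and (ii) over the initial law. Hopping preserves that law, and the gradients in (9) have mean zero by translation invariance.

The residual of the time-stepper is exactly

$$F_\tau(\theta)-\theta=(e^{\tau J}-1)z+\int_0^\tau e^{(\tau-t)J}Er_t\,dt,\qquad z=\theta-\theta_c.$$

Write $z=\sigma ye+z^\perp$ with $l\cdot z^\perp=0$. The transverse part of the residual is $(e^{\tau J}-1)z^\perp+O(\sigma^2)$, and $e^{\tau J}-1$ is uniformly invertible on that subspace. Every fixed point therefore has $z^\perp=O(\sigma^2)$. For such $z$, (20) gives, uniformly for bounded $y$ and $\mu$,

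$$\Phi:=\frac{l\cdot(F_\tau(\theta)-\theta)}{\tau\sigma^2}=ay^2+b(\mu-\mu_\omega)+o(1).\tag{21}$$

This excludes fixed points except near roots $y_\pm$ of the quadratic. When there are two real roots, consider the continuous map

$$(y,z^\perp)\mapsto\Big(y-\frac{\Phi}{2ay_\pm},\ \ z^\perp-(e^{\tau J}-1)^{-1}(F_\tau(\theta)-\theta)^\perp\Big).$$

For a suitable $C$, every small $\delta'$ and large $D$, it sends the box $|y-y_\pm|\le\delta'$, $|z^\perp|\le C\sigma^2$ into itself. Brouwer's theorem supplies the fixed points.

In the implicit version, the transverse residual is $e^{t_sJ}(e^{\tau J}-1)z^\perp+O(\sigma^2)$. The $l$-component is $\int_{t_s}^{t_s+\tau}l\cdot Er_t\,dt$. The same argument applies with $\omega=0$, which proves Theorem 2.

For $\tilde F_\tau$, average over $z\pm d$. The linear term is unchanged. In (20), $(e^{tJ}z)^{\otimes2}$ acquires the extra term $\rho^2ee^T+o(\sigma^2)$. This adds $a\rho^2/\sigma^2=(\frac12-\omega)\kappa_1$ to (21), turning $\mu_\omega$ into $\mu_{1/2}$.

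For one species, replacing $D$ by $2D/3$ multiplies $\kappa_0(\ln D)/D$ by $\frac32+o(1)$. Since $\frac32\kappa_0=\kappa_0+\frac12\kappa_1$, Theorem 3 follows. ∎

**Discussion:** Why does the standard procedure miss the turning point? In two dimensions, every decade of relaxation times contributes comparably to the pair correlations. Times between $1/D$ and 1 heal during a burst and produce $\kappa_0$. At a turning point the coverage slows down until its own time scale is about $D^{1/2}$. Correlations with relaxation times between 1 and $D^{1/2}$ then also become slaved, and they produce $\kappa_1/2$.

A closed equation for the coverages thus exists, as in regime B of [1]. Yet no horizon $D^\omega$ with $\omega<\frac12$ heals the lifting error, and the time-stepper still returns an ordinary-looking fold. The missing correlations enter only through one variance along $e$. This is why the two-point lifting (3) can replace them.

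The corrected time-stepper uses the same bursts as the standard one: about $D$ sites, for a time of order one. It predicts the behavior of a lattice of about $D^{3/2}$ sites over times of order $(D/\ln D)^{1/2}$.

The results have several limits.

- They are leading-order statements. The relative error decays only logarithmically in our estimates, and we have not tested the formulas by simulation at moderate $D$.
- They concern the expected time-stepper. Sampling error must still be controlled by averaging over copies.
- All species exchange at one rate, independent of their neighbors.
- Theorem 1 covers lattices of about one correlation area. Heuristically, global noise blurs the turning point on much smaller lattices, and nucleation pre-empts it on much larger ones. We have not proved either statement.
- Hopf and cusp points are not covered. Their natural time scale is about $D$, beyond the reach of Lemma 3. We expect a similar correction of the lifting to be needed there.

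**LITERATURE CITED**

1. A. G. Makeev, D. Maroudas and I. G. Kevrekidis (2002) "'Coarse' Stability and Bifurcation Analysis Using Stochastic Simulators: Kinetic Monte Carlo Examples", *J. Chem. Phys.* **116** pp.10083-10091.
2. C. Theodoropoulos, Y.-H. Qian and I. G. Kevrekidis (2000) "'Coarse' Stability and Bifurcation Analysis Using Time-Steppers: a Reaction-Diffusion Example", *PNAS* **97** pp.9840-9843.
3. A. G. Makeev, D. Maroudas, A. Z. Panagiotopoulos and I. G. Kevrekidis (2002) "Coarse Bifurcation Analysis of Kinetic Monte Carlo Simulations: a Lattice-Gas Model with Lateral Interactions", *J. Chem. Phys.* **117** pp.8229-8240.
4. A. G. Makeev and I. G. Kevrekidis (2004) "Equation-Free Multiscale Computations for a Lattice-Gas Model: Coarse-Grained Bifurcation Analysis of the NO+CO Reaction on Pt(100)", *Chem. Eng. Sci.* **59** pp.1733-1743.
5. D. Avitabile, R. Hoyle and G. Samaey (2014) "Noise Reduction in Coarse Bifurcation Analysis of Stochastic Agent-Based Models: an Example of Consumer Lock-In", arXiv:1403.5959.
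6. H. Vandecasteele, N. Karris, A. Cloninger and I. G. Kevrekidis (2026) "Optimal Transport, Timesteppers, Newton-Krylov Methods and Steady States of Collective Particle Dynamics", arXiv:2512.24567.
7. D. Barkley, I. G. Kevrekidis and A. M. Stuart (2006) "The Moment Map: Nonlinear Dynamics of Density Evolution via a Few Moments", *SIAM J. Appl. Dyn. Syst.* **5** pp.403-434.
8. A. Zagaris, C. W. Gear, T. J. Kaper and I. G. Kevrekidis (2009) "Analysis of the Accuracy and Convergence of Equation-Free Projection to a Slow Manifold", *ESAIM: M2AN* **43** pp.757-784.
9. J. Sieber, C. Marschler and J. Starke (2018) "Convergence of Equation-Free Methods in the Case of Finite Time Scale Separation with Application to Deterministic and Stochastic Systems", *SIAM J. Appl. Dyn. Syst.* **17**; arXiv:1701.08999.
10. A. De Masi, P. A. Ferrari and J. L. Lebowitz (1986) "Reaction-Diffusion Equations for Interacting Particle Systems", *J. Stat. Phys.* **44** pp.589-644.
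11. R. Durrett and C. Neuhauser (1994) "Particle Systems and Reaction-Diffusion Equations", *Ann. Probab.* **22** pp.289-333.
12. N. Konno (1995) "Asymptotic Behavior of Basic Contact Process with Rapid Stirring", *J. Theor. Probab.* **8** pp.833-876.
13. A. Levit and D. Valesin (2015) "Improved Asymptotic Estimates for the Contact Process with Stirring", arXiv:1509.04143; S. Shlomov and L. Mytnik (2019) "General Contact Process with Rapid Stirring", arXiv:1901.10775.
14. B. Dagallier and C. Landim (2025) "Critical Dynamical Fluctuations in Reaction-Diffusion Processes", arXiv:2505.20008.
15. X. Guo, Y. De Decker and J. W. Evans (2010) "Metastability in Schloegl's Second Model for Autocatalysis: Lattice-Gas Realization with Particle Diffusion", *Phys. Rev. E* **82** 021121.
16. G. Da Prato and A. Debussche (2003) "Strong Solutions to the Stochastic Quantization Equations", *Ann. Probab.* **31** pp.1900-1916.
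17. M. Hairer, M. D. Ryser and H. Weber (2012) "Triviality of the 2D Stochastic Allen-Cahn Equation", *Electron. J. Probab.* **17** no.39.
18. J.-C. Mourrat and H. Weber (2017) "Convergence of the Two-Dimensional Dynamic Ising-Kac Model to $\Phi^4_2$", *Comm. Pure Appl. Math.* **70** pp.717-812.
19. A. De Masi and E. Presutti (1991) *Mathematical Methods for Hydrodynamic Limits*, Lecture Notes in Mathematics **1501**, Springer, Berlin.
20. G. F. Lawler and V. Limic (2010) *Random Walk: A Modern Introduction*, Cambridge University Press.
21. D. L. Burkholder (1973) "Distribution Function Inequalities for Martingales", *Ann. Probab.* **1** pp.19-42.
22. T. M. Liggett (1985) *Interacting Particle Systems*, Springer, New York.
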